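\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ext}{Ext}
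\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[Recognizing smooth Hilbert schemes]{Recognizing Smooth Hilbert Schemes\\
  \mbox{\footnotesize local equations, topology, and other ambient varieties}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A Hilbert scheme of projective space is smooth as soon as it is a local complete intersection or its rational cohomology satisfies Poincar\'e duality. We prove this and classify the smooth lexicographic components. We also extend the classification of smooth Hilbert schemes to general complete intersections and products of Grassmannians containing a linear space of dimension $\ell \geqslant 3$, for subschemes of dimension less than $\ell$.
\end{abstract}

\maketitle

\section*{Overview}

\noindent
Skjelnes--Smith~\cite{SS} determine the polynomials $p$ for which the Hilbert scheme $\Hilb^p(\PP^m)$ is smooth. Their theorem leaves open how mild the remaining Hilbert schemes can be. A singular one might still be a local complete intersection, have only quotient singularities, or be homotopy equivalent to a closed oriented manifold. This article shows that none of these possibilities occurs. The method also applies to ambient varieties other than $\PP^m$.

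We work over an algebraically closed field $k$. An integer partition $\lambda = (\lambda_1, \dotsc, \lambda_r)$, which may be empty, determines the polynomial
\[
  p_\lambda(t) := \sum_{i=1}^{r} \binom{t + \lambda_i - i}{\lambda_i - 1} \, .
\]
By Macaulay's theorem, the Hilbert polynomials of the proper closed subschemes of $\PP^m$ are exactly the $p_\lambda$ with no part larger than $m$; see \cite[Lemma~2.3]{SS}. For a closed subscheme $W \subseteq \PP^N$, set $H_\lambda(W) := \Hilb^{p_\lambda}(W)$. Writing exponents for repeated parts, we call $(2^2,1)$ and $(2^3,1)$ \emph{exceptional}, and we call a partition \emph{tame} if
\begin{enumerate}
\item[(T1)] it has no part equal to $1$, or
\item[(T2)] it equals $(1)$, $(1^2)$, or $(1^3)$, or
\item[(T3)] it equals $(a^d,1)$ with $a \geqslant 2$ and $d \geqslant 1$, and it is not exceptional.
\end{enumerate}
All other partitions are \emph{wild}. A connected complex projective scheme \emph{satisfies Poincar\'e duality} if its top nonzero rational cohomology group is one-dimensional and the cup product pairings into this group are perfect. Since the Hilbert schemes of $\PP^1$ and $\PP^2$ are all smooth~\cite{Fog}, we always take $m \geqslant 3$.

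\begin{maintheorem}
  \label{t:A}
  Let $m \geqslant 3$ and let $\lambda = (m^s, \nu)$, where $s \geqslant 0$ and all parts of $\nu$ are less than $m$. The following conditions are equivalent:
  \begin{enumerate}
  \item the partition $\nu$ is tame,
  \item the Hilbert scheme $H_\lambda(\PP^m)$ is smooth,
  \item the Hilbert scheme $H_\lambda(\PP^m)$ is a local complete intersection.
  \end{enumerate}
  When $k = \CC$, they are also equivalent to
  \begin{enumerate}
  \item[(4)] the Hilbert scheme $H_\lambda(\PP^m)$ satisfies Poincar\'e duality.
  \end{enumerate}
  For any $k$, unless $\nu = (2^d, 1^n)$ with $d \leqslant 1$ or $d \geqslant n+3$, they are also equivalent to
  \begin{enumerate}
  \item[(5)] the Hilbert scheme $H_\lambda(\PP^m)$ is Gorenstein.
  \end{enumerate}
\end{maintheorem}

The equivalence of Conditions~1 and~2 is \cite[Theorem~A]{SS}. We use the implication $(1) \Rightarrow (2)$, which rests on work of Fogarty~\cite{Fog}, Staal~\cite{Sta}, and Ramkumar~\cite{Ra1}. Our contribution is that each of the weaker Conditions~3--5 already implies Condition~1. In particular, the rational cohomology ring of a Hilbert scheme detects smoothness. Condition~4 holds for rational homology manifolds, so a Hilbert scheme of complex projective space with only finite quotient singularities is smooth. Some restriction in Condition~5 is needed, because $H_{(2,1,1)}(\PP^3)$ is singular and Gorenstein. Moreover, ``Gorenstein'' cannot be weakened to ``normal and Cohen--Macaulay'', as the partitions $(a,1,1)$ with $3 \leqslant a < m$ show. Both examples come from \cite{Ra1}.

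Reeves--Stillman~\cite{RS} show that the lexicographic ideal gives a smooth point of the Hilbert scheme. The irreducible component through this point, with its reduced structure, is the \emph{lexicographic component}. A large tangent space to the Hilbert scheme may be caused by other components, so it does not show that this one is singular. Our second result settles when it is.

\begin{maintheorem}
  \label{t:B}
  With $\lambda = (m^s, \nu)$ as in Theorem~\ref{t:A}, the lexicographic component of $H_\lambda(\PP^m)$ is smooth if and only if $\nu$ is tame or exceptional. When $\nu$ is wild, this component is not a local complete intersection and, for $k = \CC$, it does not satisfy Poincar\'e duality.
\end{maintheorem}

Skjelnes and Smith ask for analogues of their classification on toric varieties, complete intersections, and Grassmannians. Our third result gives one for subschemes of smaller dimension than a linear subspace of the ambient variety. Among toric varieties, it covers products of projective spaces.

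\begin{maintheorem}
  \label{t:C}
  Let $k = \CC$, let $\ell \geqslant 3$, and let $p$ be a polynomial of degree less than $\ell$. Let $W \subset \PP^N$ be either a general complete intersection of any multidegree or a product of Grassmannians in its Segre--Pl\"ucker embedding. Assume that $W$ contains a linear space of dimension $\ell$ and is not itself a linear space. The scheme $\Hilb^p(W)$ is nonempty if and only if $p = p_\lambda$ for some partition $\lambda$. In this case, the following conditions are equivalent:
  \begin{enumerate}
  \item the partition $\lambda$ is tame,
  \item the Hilbert scheme $\Hilb^p(W)$ is smooth,
  \item the Hilbert scheme $\Hilb^p(W)$ is a local complete intersection,
  \item every connected component of $\Hilb^p(W)$ satisfies Poincar\'e duality.
  \end{enumerate}
\end{maintheorem}

Here ``general'' refers to a dense open set of equations, which we allow to depend on $p$. The necessity of Condition~1 requires neither genericity nor homogeneity; see Theorem~\ref{t:sing}.

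The closest earlier work is due to Ramkumar. In \cite{Ra1}, he describes the singularities of the Hilbert schemes with two Borel-fixed points, finds cones over Segre varieties there, and proposes classifying the mildly singular Hilbert schemes. In \cite[Theorem~D]{Ra2}, he embeds a relative Quot scheme of points, the residual Quot scheme, into the Hilbert scheme. This embedding is our main tool. That paper and Skjelnes--Smith--Stillman~\cite{SSS} extend \cite{SS} in another direction, by classifying smooth Quot schemes on $\PP^m$. For $m = 3$, the smoothness in the exceptional cases of Theorem~\ref{t:B} is known from Piene--Schlessinger~\cite{PS} and Chen--Nollet~\cite{CN}, and we use the blow-up description of the latter. On Grassmannians, Seong~\cite{Seo} treats hypersurfaces of degree at least $3$ in linear spaces, and Chung--Hong--Kiem~\cite{CHK} treat conics.

We do not obtain a complete list of the Gorenstein Hilbert schemes, and Theorem~\ref{t:C} says nothing about polynomials of degree at least $\ell$. Question~\ref{q:open} records what remains.

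\subsection*{Strategy of proof}
We study the closed subscheme $Q$ of the Hilbert scheme that parametrizes residual flags with finitely many extra points. For every wild partition, it has a point at which the singularity is the cone over $\PP^2 \times \PP^a$, $\PP^1 \times \PP^c$, or $\Gr(2,6)$. Other components and nilpotents of the Hilbert scheme may be present at this point, and we do not determine them. Instead, we show that nearby $Q$ is open in the Hilbert scheme away from codimension two. A Cohen--Macaulay Hilbert scheme must then coincide with $Q$ near the point. For Poincar\'e duality, we exhibit a global cycle whose class is nonzero in a punctured neighbourhood of the vertex of the cone.

\section{Residual flags with extra points}

This section compares the Hilbert scheme with a relative Quot scheme of points. Throughout Sections~1--4, the variety $W \subseteq \PP^N$ is closed, smooth, and connected of dimension $m \geqslant 3$, and
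\[
  \lambda = (\mu, 1^n) \, , \qquad \mu = (a_1^{d_1}, \dotsc, a_e^{d_e}) \, , \qquad m > a_1 > \dotsb > a_e \geqslant 2 \, .
\]
We allow $e = 0$ and $n = 0$. Observe that $p_\lambda = p_\mu + n$.

\subsection*{Residual flags}
We recall the description of $H_\mu(\PP^N)$ from \cite[Proposition~1.11 and Theorem~3.2]{SS}, which is valid whenever $N \geqslant a_1$. This Hilbert scheme is the smooth irreducible variety parametrizing a flag of linear spaces $\Lambda_1 \supset \dotsb \supset \Lambda_e$ with $\dim \Lambda_i = a_i$, together with hypersurfaces $D_i = V(f_i) \subset \Lambda_i$ of degree $d_i$. When $d_e = 1$, only the linear space $D_e$ is recorded, and $\Lambda_e$ is not. The corresponding subscheme is $X = X_1$, where $X_e := D_e$ and, for $i < e$, the homogeneous ideal of $X_i$ in $\Lambda_i$ is $f_i$ times that of $X_{i+1}$. We call $X$ a \emph{residual flag}.

The homogeneous coordinate rings fit into exact sequences
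\begin{equation}
  \label{f:ses}
  0 \longrightarrow k[X_{i+1}](-d_i) \longrightarrow k[X_i] \longrightarrow k[D_i] \longrightarrow 0 \, ,
\end{equation}
and the same holds in families. Each $D_i$ is a hypersurface of positive dimension in a linear space. Hence, these ideals are saturated, the graded pieces of $k[X]$ form vector bundles on $H_\mu(\PP^N)$, and $\cO_X$ has no nonzero subsheaf of finite length.

\subsection*{Nested pairs}
Set $H := H_\lambda(W)$ and $B := H_\mu(W)$. The scheme $B$ is closed in $H_\mu(\PP^N)$, and it may be singular or nonreduced. Let $\cX \subset B \times W$ be the universal subscheme and let $\cI$ be its ideal sheaf. We write $Q$ for the relative Quot scheme over $B$ of the quotients of $\cI$ having length $n$. It parametrizes the pairs $X \subseteq X'$ with $X \in B$ and $X' \in H$, the quotient being $M := \cI_X / \cI_{X'}$. For $W = \PP^N$, the first assertion below is part of \cite[Theorem~D]{Ra2}.

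\begin{lemma}
  \label{l:open}
  The morphism $Q \to H$ sending $(X,X')$ to $X'$ is a closed immersion. Suppose that, for each $q \in X \cap \Supp M$, the scheme $X$ is smooth at $q$ and $M_q$ has length one. Then $Q \to H$ is an open immersion near $(X,X')$.
\end{lemma}

\begin{proof}
  Let $X_A \subseteq X'_A$ be a family over an Artinian local $k$-algebra $A$ with residue field $k$. The sheaf $\cO_{X_A}$ is an iterated extension of copies of $\cO_X$, so it has no nonzero subsheaf of finite length. Thus, the ideal of $X_A$ in $X'_A$ is the largest subsheaf of finite length in $\cO_{X'_A}$, and $X'_A$ determines $X_A$. The proper morphism $Q \to H$ is therefore injective on points and tangent vectors, so it is a closed immersion.

  For the second assertion, it suffices to show that $Q \to H$ is smooth at $(X,X')$. Given a deformation of $X'$, we must lift the subsheaf $M \subseteq \cO_{X'}$ across small extensions while keeping the quotient flat. This problem is local at the points $q \in \Supp M$. When $q \notin X$, we take the whole local ring. When $\dim_q X \geqslant 2$, the obstruction lies in $\Ext^1_{\cO_{W,q}}(M_q, \cO_{X,q})$; see \cite[Lemma~2.2.6]{HL}. This group vanishes because $\cO_{X,q}$ has depth at least two.

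  When $\dim_q X = 1$, the completed local ring of $X'$ is $k[[y,z]]/\langle y^2, yz \rangle$, and $X$ is defined by $y$. A flat deformation over $A$ has the form $A[[y,z]]/\langle u_1, u_2 \rangle$, where $u_1$ and $u_2$ lift $y^2$ and $yz$. By flatness, there is a relation $z' u_1 = y' u_2$ in which $y'$ and $z'$ lift $y$ and $z$. As $y', z'$ is a regular sequence, we obtain $u_1 = w y'$ and $u_2 = w z'$ for some lift $w$ of $y$. The element $w$ generates a submodule of finite length with flat quotient $A[[y,z]]/\langle w \rangle$. By the uniqueness in the first paragraph, it extends any lift given over a quotient of $A$.
\end{proof}

We regard $Q$ as a closed subscheme of $H$, and write $Q^\circ$ for the largest open subscheme of $Q$ that is also an open subscheme of $H$. The next lemma is a form of Hartshorne's connectedness theorem~\cite{Har}.

\begin{lemma}
  \label{l:CM}
  Assume that $Q \setminus Q^\circ$ has codimension at least two in $Q$ near a point $\xi$. If $H$ is Cohen--Macaulay at $\xi$, then $Q = H$ near $\xi$.
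\end{lemma}

\begin{proof}
  Replace $H$ by $\Spec \cO_{H,\xi}$ and set $F := Q \setminus Q^\circ$. At every point of $F$, the local ring of $H$ has dimension, and hence depth, at least two. It follows that $\cO_{H,\xi} = \Gamma(H \setminus F, \cO_H)$. A local ring has no nontrivial idempotents, so $H \setminus F$ is connected. The nonempty open and closed subscheme $Q^\circ$ therefore equals $H \setminus F$. The ideal of $Q$ vanishes on $H \setminus F$, so it is zero.
\end{proof}

\begin{remark}
  \label{r:blow}
  Suppose that $\lambda = (a^d, 1)$ with $a \geqslant 2$. The fibres of $\cX \to B$ are local complete intersections, so $\cI$ is locally generated by a relative regular sequence. Hence, $Q = \Proj \Sym(\cI)$ is the blow-up of $B \times W$ along $\cX$. It is flat over $B$, and its fibres are the blow-ups of $W$ along the fibres of $\cX$. If $B$ and $\cX$ are smooth, then so is $Q$. This applies to $W = \PP^N$, where $\cX$ is a flag variety for $d = 1$ and a projective bundle over a flag variety for $d > 1$.
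\end{remark}

\section{Three singular cones}
\label{s:cones}

In this section, we locate an explicit singularity for each partition that is not tame. We assume throughout that $W$ contains a linear space of dimension $\max(\lambda_1, 3)$. A wild partition satisfies exactly one of the following:
\[
  e \geqslant 1 \text{ and } n \geqslant 2 \, , \qquad e \geqslant 2 \text{ and } n = 1 \, , \qquad e = 0 \text{ and } n \geqslant 4 \, .
\]
When $e \geqslant 1$, let $\Sigma \subset Q$ be the closed set of pairs for which $\Supp M$ meets $D_1$.

\begin{definition}
  \label{d:model}
  Let $Y$ be a Segre variety, let $Y' \subset Y$ be a prime divisor, and let $Z' \subset Z$ be their affine cones. A point $\xi \in Q$ over $b \in B$ has \emph{model} $(Y,Y')$ if $B_{\red}$ is smooth at $b$ and there is an \'etale-local isomorphism between $Q$ at $\xi$ and some $B \times \Aff^r \times Z$ at $(b,0,0)$ such that
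  \begin{enumerate}
  \item[(i)] the set $\Sigma$ corresponds to $B \times \Aff^r \times Z'$,
  \item[(ii)] the set $Q \setminus Q^\circ$ has codimension at least two near $\xi$, and
  \item[(iii)] the disjoint unions of a residual flag and $n$ reduced points are dense near $\xi$.
  \end{enumerate}
\end{definition}

Quot schemes of points are compatible with \'etale coordinates and factor over disjoint supports. To compute a model, we may therefore replace $\cI$ by its expression in local coordinates on $B \times W$ relative to $B$.

\subsection*{Two extra points}
The first cone arises at a smooth point of a residual flag.

\begin{proposition}
  \label{p:two}
  Assume that $e \geqslant 1$ and $n \geqslant 2$, and set $a := a_1$. Some point of $Q$ has model $(\PP^2 \times \PP^a, Y')$, where $Y'$ has bidegree $(1,2)$.
\end{proposition}

\begin{proof}
  A general residual flag in an $a$-plane of $W$ has a smooth point on $D_1$ that lies on no other $D_i$. The existence of such a point is an open condition on $B$, so we may choose a flag $X$ with such a point $q$ at which $B_{\red}$ is smooth. Set $c := m - a + 1 \geqslant 2$. There are relative coordinates $x_1, \dotsc, x_m$ near $q$ in which $\cI = \langle x_1, \dotsc, x_c \rangle$. Define $\xi$ by the quotient $\cI_X \to k(q)^2$ sending $x_1, x_2$ to a basis and $x_3, \dotsc, x_c$ to zero, together with $n-2$ reduced points off $X$. These reduced points contribute a smooth factor, so we may assume that $n = 2$.

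  Consider the chart on which the images $v_1, v_2$ of $x_1, x_2$ are the standard basis of $M = k^2$. It is the product of $B$ with the scheme of commuting $(2 \times 2)$-matrices $T_1, \dotsc, T_m$ and vectors $v_j = \alpha_j v_1 + \beta_j v_2$, for $3 \leqslant j \leqslant c$, satisfying the Koszul relations $T_i v_j = T_j v_i$ for all $i,j \leqslant c$. Given the relation $T_1 v_2 = T_2 v_1$, the relations indexed by $(1,j)$ and $(2,j)$ say that $T_j = \alpha_j T_1 + \beta_j T_2$. The other equations involving $T_3, \dotsc, T_c$ then follow. Thus, the $\alpha_j$ and $\beta_j$ are free, and the $a+1$ matrices $T_1, T_2, T_{c+1}, \dotsc, T_m$ remain.

  Write each of them as a scalar plus a matrix whose lower right entry is zero. The entries of the commutators are, up to sign, the $2$-minors of the $3 \times (a+1)$ matrix formed by these second summands. They define the cone $Z$ over $\PP^2 \times \PP^a$. The relation $T_1 v_2 = T_2 v_1$ determines the scalar parts of $T_1$ and $T_2$ linearly, and the other scalar parts are free. The chart is therefore $B \times \Aff^r \times Z$.

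  At a point of the chart, we may write
  \[
    T_1 = \sigma \begin{bmatrix} u & v \\ w & 0 \end{bmatrix} + \tau w \, \mathbf{1} \, , \qquad
    T_2 = \tau \begin{bmatrix} u & v \\ w & 0 \end{bmatrix} + (\sigma v - \tau u) \, \mathbf{1} \, ,
  \]
  where $(u,v,w)$ are the coordinates on $\PP^2$ and $\sigma, \tau$ are the first two coordinates on $\PP^a$. Hence, we have $\tau T_1 - \sigma T_2 = \Phi \, \mathbf{1}$ with $\Phi := \tau^2 w + \sigma \tau u - \sigma^2 v$. The support of $M$ meets $X$ exactly when $T_1$ and $T_2$ have a common kernel vector, and this forces $\Phi = 0$. Conversely, if $\Phi = 0$, then either $T_1 = T_2 = 0$ or $\tau v_1 - \sigma v_2$ is such a vector. Property~(i) follows, with $Y'$ defined by the irreducible form $\Phi$.

  By Lemma~\ref{l:open}, a nearby point outside $Q^\circ$ lies in $\Sigma$ and has $M$ supported at a single point. The irreducible divisor $\Aff^r \times Z'$ contains modules supported at two points: take $T_1 = T_2 = 0$ and $T_m = \operatorname{diag}(1,0)$. This gives Properties~(ii) and~(iii).
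\end{proof}

\subsection*{One extra point}
The second cone arises where two pieces of a residual flag cross.

\begin{proposition}
  \label{p:one}
  Assume that $e \geqslant 2$ and $n = 1$, and set $c := a_1 - a_2 + 1 \geqslant 2$. Some point of $Q$ has model $(\PP^1 \times \PP^c, Y')$, where $Y'$ has bidegree $(0,1)$.
\end{proposition}

\begin{proof}
  Since $\dim D_2 \geqslant 1$, an $a_1$-plane of $W$ contains a residual flag with a point $q$ at which $D_1$ and $D_2$ are smooth and meet transversally in $\Lambda_1$, and which lies on no other $D_i$. Let $\cD_i \subset B \times W$ denote the universal families. At such a point, $\cD_1 \cap \cD_2$ is smooth over $B$. We may therefore move the flag so that $B_{\red}$ is smooth at it.

  Near $q$, the scheme $\cX$ is the union of $\cD_1$ and $\cD_2$, and the tangent space of its fibre has dimension $a_1$. Set $g := m - a_1 \geqslant 1$, and choose $x_1, \dotsc, x_g \in \cI$ with independent differentials on $W$ at $q$. Their zero scheme is smooth over $B$, and it contains $\cD_1$ as a smooth divisor transversal to $\cD_2$. Hence, there are relative coordinates including $x_1, \dotsc, x_g, f, y_1, \dotsc, y_c$ in which $\cD_1 = V(x_1, \dotsc, x_g, f)$ and
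  \[
    \cI = \langle x_1, \dotsc, x_g, \, f y_1, \dotsc, f y_c \rangle \, .
  \]
  The scheme $Q$ is $\Proj \Sym(\cI)$, and the syzygies of a monomial ideal are generated by those between pairs of generators. On the chart where $x_1 \mapsto 1$, $x_i \mapsto \alpha_i$, and $f y_j \mapsto u_j$, they reduce to
  \[
    x_i = \alpha_i x_1 \, , \qquad x_1 u_j = f y_j \, , \qquad y_i u_j = y_j u_i \, .
  \]
  After eliminating $x_2, \dotsc, x_g$, we are left with the $2$-minors of
  \[
    \begin{bmatrix} x_1 & y_1 & \dotsb & y_c \\ f & u_1 & \dotsb & u_c \end{bmatrix} ,
  \]
  which define the $(c+2)$-dimensional cone $Z$ over $\PP^1 \times \PP^c$. The set $\Sigma$ is given by the vanishing of the first column, which proves Property~(i). By Lemma~\ref{l:open}, the set $Q \setminus Q^\circ$ lies in the locus $x_1 = f = y_1 = \dotsb = y_c = 0$, which has codimension two. Property~(iii) holds because $x_1$ does not vanish identically on $Z$.
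\end{proof}

\subsection*{Four points}
Let $U \subset \Hilb^4(\Aff^3)$ be the open subscheme on which $1, x_1, x_2, x_3$ is a basis of the coordinate ring. Let $U^{\mathrm{sm}}$ be the closure in $U$ of the locus of reduced subschemes, and let $o \in U^{\mathrm{sm}}$ be the point defined by $\langle x_1, x_2, x_3 \rangle^2$. The analogous chart in $\Hilb^4(\Aff^m)$ is $U \times \Aff^{4(m-3)}$. Adding reduced points shows that, for all $n \geqslant 4$, the scheme $\Hilb^n(W)$ has a point $\xi$ at which it is \'etale-locally isomorphic to some $U \times \Aff^r$ at $(o,0)$.

\begin{lemma}
  \label{l:four}
  In every characteristic, neither $U$ nor $U^{\mathrm{sm}}$ is a local complete intersection at $o$.
\end{lemma}

\begin{proof}
  A point of $U$ is a commutative associative multiplication $x_i x_j = c_{ij}^0 + \sum_{l=1}^3 c_{ij}^l x_l$. The coefficient of $x_l$ in $(x_i x_j) x_h - x_i (x_j x_h)$ is
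  \[
    \delta_{hl} \, c_{ij}^0 - \delta_{il} \, c_{jh}^0 + \sum_{t=1}^{3} \bigl( c_{ij}^t \, c_{th}^l - c_{jh}^t \, c_{it}^l \bigr) \, .
  \]
  Taking $l = h \neq i$ eliminates $c_{ij}^0$, so $U$ and $U^{\mathrm{sm}}$ are cones in $\Aff^{18}$ with vertex $o$. Taking $\{i,h,l\} = \{1,2,3\}$ gives one quadric for each pair $(j,l)$. It is nonzero because it contains the monomial $c_{ij}^h \, c_{hh}^l$ with coefficient $1$. These nine quadrics have the distinct torus weights $(1,1,1) + \mathbf{e}_j - 2 \mathbf{e}_l$, so they are linearly independent.

  For $\{i,j,l\} = \{1,2,3\}$, consider the multiplications whose only nonzero products are
  \[
    x_i^2 = x_l \, ; \qquad x_i x_j = x_l \, ; \qquad x_i^2 = x_i \, ; \qquad x_i^2 = x_i \text{ and } x_i x_j = x_j \, .
  \]
  They span $\Aff^{18}$. Each defines a product of monomial algebras, so it is smoothable. Thus, neither ideal contains a linear form, and both need at least nine generators. As $\dim U^{\mathrm{sm}} = 12$, both have height at most six.
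\end{proof}

\subsection*{Plane curves}
The exceptional partitions belong to a larger family in which $Q$ is not all of $H$.

\begin{proposition}
  \label{p:curves}
  Assume that $\lambda = (2^d, 1^n)$ with $n \geqslant 1$ and $2 \leqslant d \leqslant n+2$. The scheme $H$ is not Cohen--Macaulay, and one of its connected components is reducible.
\end{proposition}

\begin{proof}
  In a plane $V(z) \subset \PP^3 \subseteq W$, choose a smooth curve $C$ of degree $d-1$ and a line $\Gamma$ transversal to it. Set $X := C \cup \Gamma$. Choose a nonzero linear form $g$ on $\Gamma$ that vanishes at one point of $C \cap \Gamma$ if $d \geqslant 3$, and at none if $d = 2$. Let $\Gamma_t$ be the line over $\Gamma$ given by $z = t g$. For $t \neq 0$, the curve $C \cup \Gamma_t$ separates exactly $n_0 := \max(1, d-2)$ nodes of $X$. At each of these nodes, its flat limit at $t = 0$ has the local ideal $\langle z^2, zx, zy, xy \rangle$, where $X = V(z, xy)$. Elsewhere, the limit agrees with $X$. After adding $n - n_0$ general points, the limit is a point $\xi \in Q$. The general member of the family contains no plane curve of degree $d$, so $\xi$ lies in the closure of $H \setminus Q$.

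  At $\xi$, the sheaf $M$ is supported at $n$ distinct points. Hence, $Q$ is \'etale-locally the $n$-fold fibre product over $B$ of the blow-up in Remark~\ref{r:blow}. It is flat over $B$, with fibres of pure dimension $nm$. By Lemma~\ref{l:open}, a nearby pair outside $Q^\circ$ has a support point at a singular point of its curve. Nearby curves have finitely many singular points, and the fibre of the blow-up over each one is $\PP^{m-2}$. Thus, $Q \setminus Q^\circ$ has codimension at least two near $\xi$, and Lemma~\ref{l:CM} shows that $H$ is not Cohen--Macaulay at $\xi$. The connected component through $\xi$ meets the disjoint open sets $Q^\circ$ and $H \setminus Q$, so it is reducible.
\end{proof}

\section{Poincar\'e duality}

This section turns the local models into global obstructions. We take $k = \CC$ and use rational coefficients.

\subsection*{Two obstructions}
Both of the following arguments are elementary topology.

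\begin{lemma}
  \label{l:irr}
  A connected projective scheme $V$ that satisfies Poincar\'e duality is irreducible, and the cap product with $[V_{\red}]$ is an isomorphism from $H^*(V)$ to $H_*(V)$.
\end{lemma}

\begin{proof}
  On each irreducible component $V_i$, choose a point $x_i$ at which $V_{\red}$ is smooth. The relative cohomology $H^*(V, V \setminus \{x_i\})$ is one-dimensional. Let $\alpha_i \in H^*(V)$ be the image of the orientation class. Cup products with $\alpha_i$ factor through this relative cohomology, so $\alpha_i$ annihilates every class of positive degree. As $\langle \alpha_i, [V_j] \rangle = \delta_{ij}$, the classes $\alpha_i$ are linearly independent. Under Poincar\'e duality, the annihilator of the classes of positive degree is the one-dimensional top cohomology group. Hence, there is only one component, and its fundamental class is nonzero on that group. The second assertion follows because the pairings are perfect.
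\end{proof}

\begin{lemma}
  \label{l:cycle}
  Let $Y$ be a smooth projective variety with hyperplane class $h$, let $Y' \subset Y$ be a subvariety of codimension $j > 0$ with $[Y'] \notin h \cdot H^{2j-2}(Y)$, and let $Z' \subset Z$ be the affine cones. Suppose that an irreducible projective variety $L$ has a closed subset $\Sigma$ such that $(L, \Sigma)$ is analytically isomorphic, near some point $\xi$, to $(\Aff^r \times Z, \Aff^r \times Z')$ near the origin. Then $L$ does not satisfy Poincar\'e duality.
\end{lemma}

\begin{proof}
  After discarding the components of $\Sigma$ that miss $\xi$, we may assume that $\Sigma$ has pure codimension $j$. If duality holds, then Lemma~\ref{l:irr} gives $[\Sigma] = \alpha \cap [L]$ for some $\alpha \in H^{2j}(L)$. The class $\alpha$ vanishes on a contractible neighbourhood of $\xi$, which we take to be a ball times a truncated cone. On the smooth locus of $L$, it restricts to the cohomology class of $\Sigma$. It follows that the class of $Z' \setminus \{0\}$ vanishes in $H^{2j}(Z \setminus \{0\})$. This class is the pull-back of $[Y']$ along the $\CC^*$-bundle $Z \setminus \{0\} \to Y$. By the Gysin sequence, the kernel of the pull-back is $h \cdot H^{2j-2}(Y)$, which is a contradiction.
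\end{proof}

\subsection*{Hilbert schemes of points}
We use the description of the chart $U$ due to Katz~\cite{Kat}, in the equivariant form of \cite{DS} and \cite[Section~2]{HMS}. It states that $U \cong \Aff^3 \times Z$, where $Z$ is the affine cone over the Grassmannian $Y = \Gr(2,6)$ of pencils of conics. Translations act on the first factor, homotheties scale $Z$, and $\operatorname{SL}_3$ acts on $Z$ through its action on conics.

\begin{proposition}
  \label{p:points}
  For all $n \geqslant 4$, the closure $L \subseteq \Hilb^n(W)$ of the locus of reduced subschemes does not satisfy Poincar\'e duality.
\end{proposition}

\begin{proof}
  Let $Y' \subset Y$ be the variety of pencils that contain a double line. It consists of the lines in $\PP^5$ meeting the Veronese surface, so it has codimension two. A general plane in $\PP^5$ misses the Veronese surface, and the lines in this plane form a surface in $Y$ disjoint from $Y'$. Hence, the nonzero class $[Y']$ does not lie in $h \cdot H^2(Y) = \QQ \, h^2$.

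  Completing the square shows that the orbit of the pencil $\langle x^2, yz \rangle$ is dense in $Y'$. Let $A$ be the algebra corresponding to a point of $Z$ over this pencil. The points of $U$ whose algebra is isomorphic to $A$ form one orbit of the affine group, and its closure is $\Aff^3 \times Z'$. Let $\Sigma \subset L$ be the closure of the locus of subschemes isomorphic to the disjoint union of $\Spec A$ and $n-4$ reduced points. Lemma~\ref{l:cycle} applies to $(L, \Sigma)$ at the point $\xi$ described before Lemma~\ref{l:four}.
\end{proof}

\section{Smooth families of residual flags}

We now establish the smoothness needed for Theorem~\ref{t:C}. In this section, we take $k = \CC$ and $e \geqslant 1$.

\subsection*{Complete intersections}
For general equations, Bertini's theorem suffices.

\begin{proposition}
  \label{p:ci}
  For a general complete intersection $W$, the scheme $B$ is smooth. When $e = 1$, the scheme $\cX$ is also smooth.
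\end{proposition}

\begin{proof}
  Let $\delta_1, \dotsc, \delta_j$ be the degrees of the equations. By \eqref{f:ses}, the spaces $\bigoplus_i k[X]_{\delta_i}$ form a vector bundle on the smooth variety $H_\mu(\PP^N)$. It is generated by the tuples of forms of these degrees, and $B$ is the zero scheme of the tuple defining $W$. In characteristic zero, a general member of a generating space of sections has a smooth zero scheme. When $e = 1$, the same argument applies to the pull-back of this bundle to the universal family over $H_\mu(\PP^N)$, which is smooth by Remark~\ref{r:blow}.
\end{proof}

\subsection*{Products of Grassmannians}
Let $W$ be a product of Grassmannians, and let $G$ be the corresponding product of general linear groups. The ideal of $W$ is generated by quadrics. Every linear subspace of $W$ lies in a linear space $P \subseteq W$ of the following kind. All factors but one are constant and, in the remaining factor $\Gr(i,V)$, the space $P$ consists of the subspaces $S$ containing a fixed $S_0$ of dimension $i-1$, or dually of those contained in a fixed subspace of dimension $i+1$. It follows that $G$ has finitely many orbits on the linear subspaces of a given dimension, and that they are all closed.

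Choose a splitting $V = S_0 \oplus V'$. On the open set where $S$ surjects onto $S_0$, the map $S \mapsto S \cap V'$ is a vector bundle over $P$, isomorphic to $T_P(-1)^{\oplus (i-1)}$. The dual case is the same. Taking affine charts in the other factors, we see that an open neighbourhood of $P$ in $W$ is the total space of a bundle $E$ that is a direct sum of copies of $T_P(-1)$ and $\cO_P$. In particular, for every linear space $\Pi \subseteq W$,
\begin{equation}
  \label{f:normal}
  \cN_{\Pi/W} \text{ is a direct sum of copies of } \cO_\Pi(1), \ \cO_\Pi, \text{ and } T_\Pi(-1) \, .
\end{equation}
We treat three kinds of residual flags in turn.

\begin{lemma}
  \label{l:linear}
  If $X \in B$ lies in a linear subspace of $W$, then $B$ is smooth at $X$. When $e = 1$, the bundle $\cN_{X/W}$ is also globally generated.
\end{lemma}

\begin{proof}
  Choose $P \supseteq X$ as above. The subschemes of the total space of $E$ that embed in $P$ under the projection form an open neighbourhood of $X$ in $B$. This neighbourhood represents the pairs consisting of a scheme $X_t \in H_\mu(P)$ and a section of $E|_{X_t}$. It is therefore the spectrum of the symmetric algebra of a coherent sheaf on the smooth variety $H_\mu(P)$, and its fibres are $H^0(E|_{X_t})$. It suffices to show that the dimension of these fibres is constant.

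  For any residual flag $X \subseteq P$, the sequences \eqref{f:ses} give $H^0(\cO_X) = k$ and $H^0\bigl(\cO_X(-1)\bigr) = 0$. By the Euler sequence, $h^0\bigl(T_P(-1)|_X\bigr)$ equals $\dim P + 1$ plus the dimension, in degree $-1$, of the socle of $H^1_*(\cO_X) := \bigoplus_t H^1\bigl(\cO_X(t)\bigr)$. For $i < e$, we have $\dim D_i \geqslant 2$, so $H^0_*(\cO_{D_i}) = k[D_i]$ and $H^1_*(\cO_{D_i}) = 0$. The sequences \eqref{f:ses} then yield
  \[
    H^1_*(\cO_X) \cong H^1_*(\cO_{D_e})(-d_1 - \dotsb - d_{e-1}) \, .
  \]
  The module $H^1_*(\cO_{D_e})$ vanishes when $a_e \geqslant 3$. When $a_e = 2$, Serre duality shows that its socle is one-dimensional and lies in degree $d_e - 3$. Thus, the dimension depends only on $\mu$ and $P$.

  When $e = 1$, we have $\cN_{X/W} \cong \cN_{X/P} \oplus E|_X$, and both summands are globally generated.
\end{proof}

\begin{lemma}
  \label{l:deg1}
  If $d_1 = 1$ and $e \geqslant 2$, then $B$ is smooth.
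\end{lemma}

\begin{proof}
  Set $a := a_1$. By Lemma~\ref{l:linear}, the Fano scheme $H_{(a)}(W)$ is smooth, so it is a disjoint union of $G$-orbits. The morphism $B \to H_{(a)}(W)$ sending $X$ to $D_1$ is equivariant. Hence, it suffices to show that its fibre over a linear space $D$ is smooth. Set $\cN := \cN_{D/W}$. Since the orbit of $D$ is open in the Fano scheme, the map $\operatorname{Lie}(G) \to H^0(D, \cN)$ is surjective.

  A point of the fibre consists of an $a$-plane $\Lambda \supset D$ and a residual flag $X_2 \subset \Lambda$. Let $\Pi$ be the linear span of $X_2$. Each quadric $g$ vanishing on $W$ restricts to $f_1 \varphi_g$ on $\Lambda$, where $\varphi_g$ is linear. The condition $X \subseteq W$ says, also in families, that every $\varphi_g$ vanishes on $\Pi$. The fibre is therefore smooth over the scheme $R$ of pairs $(\Lambda, \Pi)$ satisfying this condition.

  The spaces $\Lambda$ are the fibres of the projection from the blow-up of $\PP^N$ along $D$ to $\PP^{N-a}$. On them, the forms $\varphi_g$ cut out the blow-up $\widetilde{W}$ of $W$ along $D$. Thus, $R$ parametrizes the linear spaces of dimension $\dim \Pi$ in the fibres of $\widetilde{W} \to \PP^{N-a}$. Since $H^0(\cO_\Pi) = k$, every infinitesimal deformation of $\Pi$ in $\widetilde{W}$ lies in a fibre. Hence, $R$ is open in the Hilbert scheme of $\widetilde{W}$. As $H^2(T_\Pi) = 0$, it remains to prove that $H^1(T_{\widetilde{W}}|_\Pi) = 0$. Let $\Delta$ be the exceptional divisor, and note that $\cO(\Delta)|_\Pi = \cO_\Pi(1)$.

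  Suppose that $\Pi \subseteq \Delta$. Then $\Pi$ maps isomorphically to a linear subspace of $D$, and $T_{\widetilde{W}}|_\Pi$ has a filtration with quotients $\cN(-1)|_\Pi / \cO_\Pi$, $T_D|_\Pi$, and $\cO_\Pi(1)$. None of them has first cohomology, by \eqref{f:normal} and the vanishing of $H^1\bigl(T_\Pi(-2)\bigr)$ and $H^2(\cO_\Pi)$.

  Otherwise, $\Pi_0 := \Pi \cap \Delta$ is a hyperplane in $\Pi$, and the tangent sequence of the blow-up restricts to the exact sequence
  \[
    0 \longrightarrow T_{\widetilde{W}}|_\Pi \longrightarrow T_W|_\Pi \longrightarrow \cN|_{\Pi_0} / \cO_{\Pi_0}(1) \longrightarrow 0 \, .
  \]
  By \eqref{f:normal}, we have $H^1(T_W|_\Pi) = 0$, and each of the maps
  \[
    \operatorname{Lie}(G) \longrightarrow H^0(D, \cN) \longrightarrow H^0(\cN|_{\Pi_0}) \longrightarrow H^0\bigl(\cN|_{\Pi_0} / \cO_{\Pi_0}(1)\bigr)
  \]
  is surjective. Their composition factors through $H^0(T_W|_\Pi)$, which gives the desired vanishing.
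\end{proof}

\begin{lemma}
  \label{l:deg2}
  Assume that $\mu = (a^2)$. If $X \in B$ is fixed by a Borel subgroup of $G$ and its span $\Lambda$ is not contained in $W$, then $B$ is smooth at $X$ and $\cN_{X/W}$ is globally generated.
\end{lemma}

\begin{proof}
  The quadrics vanishing on $W$ restrict on $\Lambda$ to multiples of the equation of $X$, so $X = \Lambda \cap W$. The coordinates on $\PP^N$ are indexed by tuples of Young diagrams, and the Borel-fixed space $\Lambda$ is spanned by the coordinate points in an order ideal $J$. For each incomparable pair of indices, the straightening relation expresses the product of the two coordinates in terms of products of comparable ones. The relations of the incomparable pairs in $J$ have linearly independent restrictions to $\Lambda$, so $J$ has at most one such pair. If $J$ were a chain, then it would consist of rows only, or columns only, in a single factor, and $\Lambda$ would lie in $W$. Thus, $J$ has exactly one incomparable pair.

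  If $J$ involves two factors, then their one-box diagrams form this pair, and $J$ involves no third factor and no diagram with two boxes. If $J$ involves one factor, then the pair is $\{(2), (1,1)\}$, so $J$ contains neither $(3)$ nor $(1,1,1)$. Hence, $\Lambda$ lies in the span of a quadric $K \subseteq W$ that is either a product $\PP^1 \times \PP^1$ of lines in two factors or a sub-Grassmannian $\Gr(2,4)$. The scheme $X$ is a complete intersection of $j \geqslant 0$ hyperplanes in $K$, and we have the exact sequence
  \[
    0 \longrightarrow \cO_X(1)^{\oplus j} \longrightarrow \cN_{X/W} \longrightarrow \cN_{K/W}|_X \longrightarrow 0 \, .
  \]
  The nontrivial summands of $\cN_{K/W}$ are $\cO(1,0)$ and $\cO(0,1)$ in the first case. In the second, they are the tautological quotient bundle and the dual of the tautological subbundle. All of these are globally generated, and none of their twists has intermediate cohomology. When $\dim X \geqslant 2$, the Koszul complex gives $H^1(\cN_{K/W}|_X) = 0$. When $X$ is a conic, this vanishing follows from global generation and $H^1(\cO_X) = 0$. Since $H^1\bigl(\cO_X(1)\bigr) = 0$, the bundle $\cN_{X/W}$ is globally generated and has no first cohomology. As $X$ is a local complete intersection, $B$ is smooth at $X$.
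\end{proof}

\begin{proposition}
  \label{p:grass}
  For a product of Grassmannians $W$, the scheme $B$ is smooth. When $e = 1$, the scheme $\cX$ is also smooth.
\end{proposition}

\begin{proof}
  The singular loci of $B$ and $\cX$ have closed $G$-stable images in $B$. By Borel's fixed point theorem, it suffices to work over a Borel-fixed $X$. If the span of $X$ lies in $W$, then Lemma~\ref{l:linear} applies. Otherwise, the ideal of $X$ in its span contains a nonzero quadric. This forces either $d_1 = 1$ and $e \geqslant 2$, or $\mu = (a^2)$. Lemmas~\ref{l:deg1} and~\ref{l:deg2} cover these cases, so $B$ is smooth.

  When $e = 1$, the evaluation map $T_X B = H^0(\cN_{X/W}) \to \cN_{X/W} \otimes k(q)$ is surjective for every $q \in X$. The local equations of $\cX$ in $B \times W$ therefore have independent differentials at $(X,q)$.
\end{proof}

\section{The classifications}

This final section assembles the proofs. We begin with the obstruction, which holds on any smooth ambient variety containing a sufficiently large linear space.

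\begin{theorem}
  \label{t:sing}
  Let $W \subseteq \PP^N$ be a smooth connected projective variety of dimension $m$, and let $\lambda$ be a partition that is not tame. Assume that $\lambda_1 < m$ and that $W$ contains a linear space of dimension $\max(\lambda_1, 3)$.
  \begin{enumerate}
  \item[(i)] The scheme $H_\lambda(W)$ is not a local complete intersection.
  \item[(ii)] It is not Gorenstein, except possibly when $\lambda = (2^d, 1^n)$ with $d \leqslant 1$ or $d \geqslant n+3$.
  \item[(iii)] When $\lambda$ is wild, it has an irreducible component $L$, whose general point is the disjoint union of a residual flag and reduced points, that is not a local complete intersection. For $k = \CC$, the variety $L$ does not satisfy Poincar\'e duality.
  \item[(iv)] For $k = \CC$, some connected component of $H_\lambda(W)$ does not satisfy Poincar\'e duality.
  \end{enumerate}
\end{theorem}

\begin{proof}
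  When $\lambda = (2^d, 1^n)$ with $2 \leqslant d \leqslant n+2$, Proposition~\ref{p:curves} and Lemma~\ref{l:irr} give parts~(i), (ii), and~(iv). This covers the exceptional partitions, so we may assume that $\lambda$ is wild. For part~(ii), we may also assume that $\lambda_1 \geqslant 3$.

  When $\lambda = (1^n)$, parts~(i) and~(iii) follow from Lemma~\ref{l:four} and Proposition~\ref{p:points}. Otherwise, Proposition~\ref{p:two} or Proposition~\ref{p:one} provides a point $\xi \in Q$ with model $(Y,Y')$, where $Y$ is $\PP^2 \times \PP^{\lambda_1}$ or $\PP^1 \times \PP^c$ with $c \geqslant 2$. The cone $Z$ over such a Segre variety is Gorenstein only when the two factors have the same dimension; see \cite[Theorem~7.3.6]{BH}. The cone over $\PP^2 \times \PP^2$ has codimension four and needs nine equations. Thus, $Z$ is never a local complete intersection at its vertex, and it is not Gorenstein when $\lambda_1 \geqslant 3$.

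  If $H$ is a local complete intersection or Gorenstein, then it is Cohen--Macaulay, and Lemma~\ref{l:CM} gives $H = Q$ near $\xi$. Both properties descend along the flat projection $B \times \Aff^r \times Z \to Z$; see \cite{Avr} and \cite[Theorem~23.4]{Mat}. This proves parts~(i) and~(ii).

  Near $\xi$, the scheme $Q_{\red}$ is \'etale-locally the product of $Z$ and a smooth variety. Hence, $\xi$ lies on a unique irreducible component $L$ of $Q$, and $L$ is not a local complete intersection. Since $L$ meets $Q^\circ$, it is an irreducible component of $H$, and Definition~\ref{d:model}(iii) describes its general point. The class of $Y'$ is $(1,2)$ or $(0,1)$, so it is not proportional to the hyperplane class $(1,1)$. Lemma~\ref{l:cycle} completes part~(iii).

  Finally, if the connected component of $H$ containing $L$ satisfied Poincar\'e duality, then Lemma~\ref{l:irr} would show that its underlying space is $L$. Thus, part~(iv) follows from part~(iii).
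\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
  By \cite[Theorem~1.4 and Remark~2, p.~514]{Fog}, multiplication of ideals identifies $H_\lambda(\PP^m)$ with the product of $H_\nu(\PP^m)$ and the projective space of hypersurfaces of degree $s$. A projective space factor affects none of the conditions, so we may assume that $s = 0$. By \cite[Theorem~A]{SS}, Condition~1 implies that the Hilbert scheme is smooth and irreducible, which gives Conditions~2--5. The converses follow from Theorem~\ref{t:sing} with $W = \PP^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
  The same splitting respects lexicographic points, so we may again assume that $s = 0$. Since $B$ is irreducible, the disjoint unions of a residual flag and $n$ reduced points form an irreducible open subset of $Q^\circ$. Its closure is the lexicographic component; see \cite[Theorem~D]{Ra2}. When $\nu$ is wild, this is the component $L$ of Theorem~\ref{t:sing}(iii). When $\nu$ is tame, it is the whole Hilbert scheme, which is smooth. When $\nu$ is exceptional, Remark~\ref{r:blow} shows that $Q$ is smooth and irreducible, so $Q$ is the lexicographic component.
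\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:C}]
  The assertion about nonemptiness follows from Macaulay's theorem and the inclusions $\PP^\ell \subset W \subset \PP^N$. Every part of $\lambda$ is at most $\ell$, and $\ell < \dim W$. Theorem~\ref{t:sing} shows that each of Conditions~3 and~4 implies Condition~1, and Condition~2 implies both of them. It remains to prove smoothness when $\lambda$ is tame.

  In case~(T1), the scheme $H = B$ is a point if $\lambda$ is empty, and otherwise it is smooth by Propositions~\ref{p:ci} and~\ref{p:grass}. In case~(T2), it is \'etale-locally isomorphic to the Hilbert scheme of at most three points in a projective space, which is smooth. In case~(T3), the scheme $H_\lambda(\PP^N)$ is smooth and irreducible by \cite[Theorem~A]{SS}. For the ambient space $\PP^N$, Lemma~\ref{l:open} shows that the closed subscheme $Q$ contains a nonempty open subscheme of $H_\lambda(\PP^N)$, so the two coincide. Thus, every family with Hilbert polynomial $p_\lambda$ contains a family with Hilbert polynomial $p_\mu$, and $Q = H$ holds for $W$ as well. Propositions~\ref{p:ci} and~\ref{p:grass} and Remark~\ref{r:blow} show that $Q$ is smooth.
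\end{proof}

\begin{question}
  \label{q:open}
  For which partitions $(2^d, 1^n)$ with $d \leqslant 1$ or $d \geqslant n+3$ is the Hilbert scheme of $\PP^m$ Gorenstein? The case $d = 0$ is the problem of deciding which Hilbert schemes of points are Gorenstein. For a Grassmannian, which Hilbert schemes are smooth when the degree of the Hilbert polynomial is at least the dimension of the largest linear subspace?
\end{question}

\end{document}
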